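# A short proof that $L_p(L_1)$ is primary

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Acuaviva and P. Acuaviva recently proved that $L_p(L_1)$, $1<p<\infty$, has the uniform primary factorization property and is therefore primary. We give a short, elementary proof that uses no results on Haar multipliers. A random change of variables reduces any operator to one that acts fibre by fibre. Such an operator has the same norm on $L_p(L_1)$ as on $L_1$ of the square, where it is almost scalar on a set of positive measure. The proof gives every factorization constant greater than $2$.

## 1. Introduction

A Banach space $X$ is *primary* if $X=Y\oplus Z$ implies that $Y$ or $Z$ is isomorphic to $X$. It has the *uniform primary factorization property* (UPFP) with constant $K$ if, for every operator $T$ on $X$, there are operators $U,V$ on $X$ with $\|U\|\|V\|\le K$ and
$$UTV=\mathrm{Id}\qquad\text{or}\qquad U(\mathrm{Id}-T)V=\mathrm{Id}.$$
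See [2] for background on this property.

### Previous results

The spaces $L_p$, $1\le p<\infty$, are primary by a theorem of Enflo, presented by Maurey [9]. Other proofs for $L_1$ are due to Enflo and Starbird [5] and to Kalton [6]. Capon proved primariness of $L_p(L_q)$ for $1<p,q<\infty$ [3], and of $L_p(Y)$ when $Y$ has a symmetric basis [4]. Lechner, Motakis, Müller and Schlumprecht proved that $L_1(L_p)$ is primary [7]. They also showed that Haar multipliers on the cancellative part of $L_p(L_1)$ compress to almost scalar operators [8], but left the primariness of $L_p(L_1)$ open.

That problem was solved by Acuaviva and Acuaviva. Their Main Theorem [1, Problem 5, Theorem 9.1] states that $L_p(L_1)$ has the UPFP, and so is primary, for $1<p<\infty$. They obtain $K=12$. To our knowledge theirs is the only proof so far.

It reduces an arbitrary operator to a bi-parameter Haar multiplier and then applies [8]. The reduction builds two faithful Haar systems by an alternating recursion, with separate mechanisms for three kinds of off-diagonal coefficients. It uses the Semenov–Uksusov multiplier theorem [11], unconditionality of the Haar system in $L_p$, a local trace theorem for $L_1$, and a weak compactness theorem for averaged diagonals.

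### What is new

We give a new proof of the Main Theorem of [1] through the following statement. Throughout, $1<p<\infty$, $X=L_p([0,1];L_1[0,1])$, and the scalars are real or complex.

**Theorem A.** *For every operator $T$ on $X$ and every $\varepsilon>0$, there are contractions $J,Q$ on $X$ and a scalar $c$ such that*
$$QJ=\mathrm{Id},\qquad \|QTJ-c\,\mathrm{Id}\|\le\varepsilon .$$

**Theorem B.** *The space $X$ has the UPFP with every constant $K>2$. In particular, $X$ is primary.*

The operator $T=\frac12\mathrm{Id}$ shows that no constant $K<2$ is possible.

The main new idea is to twist the inner variable $t$ by the outer variable $s$. We embed $X$ into itself by making the following substitution in the Rademacher functions:
$$r_j(s)\longmapsto \rho_{2j-1}(s),\qquad r_j(t)\longmapsto \rho_{2j}(s)\,r_j(t).$$
Here the $\rho_k$ are rapidly oscillating random signs. For fixed $s$, the second substitution only flips binary digits of $t$, so it preserves the inner norm. However, every coordinate, inner or outer, now carries a fresh random sign *in the variable $s$*. As a result, only the diagonal of $T$ in $s$ survives, up to an absolutely summable matrix. What remains is a problem about a single operator on scalar $L_1$.

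Several ingredients have precedents. Reduction to a multiplication operator by oscillating signs is the Enflo–Maurey method [9], and block bases that couple the two variables occur in [3]. Averaged diagonals and second-moment estimates like those of Lemma 2 are used in [1]; see also [7, 8]. As in [1], we get boundedness of the diagonal part by subtracting a small error. Lemma 4 is known in substance from Kalton's representation of operators on $L_1$ by measures [6].

All of the lemmas are proved below. Beyond basic measure theory and functional analysis, we quote only Pełczyński's decomposition method, for the usual passage from the UPFP to primariness.

## 2. Notation and changes of variables

Let $\Omega=[0,1)^2$ and $1/p+1/p'=1$. We write $|E|$ for Lebesgue measure. We regard $X$ as the space of those $f\in L_1(\Omega)$ for which
$$\|f\|=\Big(\int_0^1\|f(s,\cdot)\|_1^p\,ds\Big)^{1/p}$$
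is finite. For bounded Borel $g$, put
$$\|g\|_*=\Big(\int_0^1\|g(s,\cdot)\|_\infty^{p'}\,ds\Big)^{1/p'},\qquad \langle f,g\rangle=\int_\Omega fg .$$
Hölder's inequality and the test functions $g=\varphi(s)\,\overline{\operatorname{sgn}f}$ give
$$\|f\|=\sup\{|\langle f,g\rangle| : g\text{ bounded},\ \|g\|_*\le1\}\qquad(f\in L_1(\Omega)),\tag{1}$$
where both sides may be infinite.

Let $\mathcal W$ be the space of *step functions*, that is, functions constant on the dyadic squares of some generation. It is dense in $X$ and in $L_1(\Omega)$. A step function is *outer* if it depends only on $s$.

List the Rademacher functions of the two variables as
$$\xi_{2j-1}=r_j(s),\qquad \xi_{2j}=r_j(t)\qquad(j\ge1).$$
The Walsh functions $w_F=\prod_{k\in F}\xi_k$, for finite $F\subset\{1,2,\dots\}$, form a countable orthonormal algebraic basis of $\mathcal W$.

An operator on $X$ is *fibrewise* if it commutes with multiplication by every outer step function. A *copy* is a pair $(J,Q)$ of contractions on $X$ with $QJ=\mathrm{Id}$. Both copies that we need come from the following change of variables.

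**Lemma 1.** *Let $E\subset\Omega$ be a Borel set of positive measure. Put $E_s=\{t:(s,t)\in E\}$ and $A=\{s:|E_s|>0\}$. Let $\Phi(s,t)=(\alpha(s),\beta(s,t))$ be a Borel map, defined for $s\in A$ and $t\in E_s$. Suppose that $\alpha$ on $A$, and each $\beta(s,\cdot)$ on $E_s$, carry normalized Lebesgue measure to Lebesgue measure on $[0,1]$. Set*
$$Jf=|A|^{-1/p}|E_s|^{-1}\,f\circ\Phi,\qquad J'g=|A|^{-1/p'}\,g\circ\Phi$$
*where $\Phi$ is defined, and set both equal to zero elsewhere. Then there is an operator $Q$ such that $(J,Q)$ is a copy and*
$$\langle Qu,g\rangle=\langle u,J'g\rangle\qquad(u\in X,\ g\text{ bounded}).\tag{2}$$

*Proof.* Changing variables first in $t$ and then in $s$ gives
$$\|Jf\|=\|f\|,\qquad \|J'g\|_*=\|g\|_*,\qquad \langle Jf,J'g\rangle=\langle f,g\rangle .$$
For $u\in X$, the measure $B\mapsto\langle u,J'1_B\rangle$ is absolutely continuous, by the second identity. Let $Qu\in L_1(\Omega)$ be its density. Then (2) holds, and (1) gives $\|Qu\|\le\|u\|$. The third identity gives $QJ=\mathrm{Id}$. ∎

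## 3. Reduction to a fibrewise operator

Fix an operator $T$ on $X$. Let $\mathcal I_n$ be the set of dyadic intervals of length $2^{-n}$. Let $h_I(s)$ be the Haar function equal to $1$ on the left half of $I$, to $-1$ on the right half, and to $0$ elsewhere. A *random sign of level $n$* is the outer step function
$$\rho=\sum_{I\in\mathcal I_n}\sigma_Ih_I,$$
where the $\sigma_I$ are independent and uniform on $\{-1,1\}$. For $f,g\in\mathcal W$, put
$$D_n(f,g)=\mathbb E\,\langle T(\rho f),\rho g\rangle=\sum_{I\in\mathcal I_n}\langle T(h_If),h_Ig\rangle .$$

Since $|\rho|=1$, we have $|D_n(f,g)|\le\|T\|\|f\|\|g\|_*$. A diagonal argument over pairs of Walsh functions gives an infinite set $\mathcal N\subset\mathbb N$ along which $D_n$ converges pointwise to a bilinear form $D$ on $\mathcal W\times\mathcal W$. We do not need to know whether $D$ comes from an operator on $X$.

An outer step function $\varphi$ is constant on each $I\in\mathcal I_n$ once $n$ is large. Hence
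$$D(\varphi f,g)=D(f,\varphi g).\tag{3}$$
The remainder
$$R(f,g)=\langle Tf,g\rangle-D(f,g)$$
satisfies $|R(f,g)|\le M\|f\|\|g\|_*$, where $M=2\|T\|$.

**Lemma 2.** *Fix $f,g\in\mathcal W$, and let $\rho$ be a random sign of level $n$. Then*
$$R(\rho f,g),\qquad R(f,\rho g),\qquad R(\rho f,\rho g)$$
*all tend to zero in mean square as $n\to\infty$ in $\mathcal N$.*

*Proof.* We may assume $|f|,|g|\le1$. For $I\in\mathcal I_n$ we then have
$$\|h_If\|\le2^{-n/p},\qquad \|h_Ig\|_*\le2^{-n/p'} .$$
Also $|\sum_I\theta_Ih_I|=1$ for all unimodular scalars $\theta_I$. Choosing these scalars suitably gives, for every $u\in\mathcal W$,
$$\sum_I|R(h_If,u)|\le M\|u\|_*,\qquad \sum_I|R(u,h_Ig)|\le M\|u\|.\tag{4}$$
Using $\sum|a_i|^2\le\max|a_i|\cdot\sum|a_i|$, we obtain
$$\mathbb E|R(\rho f,g)|^2=\sum_I|R(h_If,g)|^2\le M^22^{-n/p}.$$
In the same way, $\mathbb E|R(f,\rho g)|^2\le M^22^{-n/p'}$.

By (3) and $\rho^2=1$, we have $D(\rho f,\rho g)=D(f,g)$. So the third variable has mean $D_n(f,g)-D(f,g)$, which tends to zero along $\mathcal N$. To estimate its variance, write
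$$R(\rho f,\rho g)=\sum_{I,L\in\mathcal I_n}\sigma_I\sigma_La_{IL},\qquad a_{IL}=R(h_If,h_Lg).$$
Here $|a_{IL}|\le M2^{-n}$, and (4) gives $\sum_L|a_{IL}|\le M2^{-n/p}$ for each of the $2^n$ intervals $I$. The products $\sigma_I\sigma_L$, over unordered pairs of distinct intervals, are orthonormal and have mean zero. The variance is therefore at most
$$2\sum_{I,L}|a_{IL}|^2\le 2\cdot M2^{-n}\cdot2^n\cdot M2^{-n/p}=2M^22^{-n/p}.\qquad∎$$

**Proposition 3.** *For every $\varepsilon>0$, there are a copy $(J,Q)$ and a fibrewise operator $S$ with $\|QTJ-S\|\le\varepsilon$.*

*Proof.* **Choosing the signs.** We choose realizations $\rho_0,\rho_1,\dots$ of random signs of levels $n_0<n_1<\cdots$ in $\mathcal N$. In terms of these, put
$$\eta_{2j-1}=\rho_{2j-1}(s),\qquad \eta_{2j}=\rho_{2j}(s)\,r_j(t),\qquad v_F=\rho_0\prod_{k\in F}\eta_k\in\mathcal W .$$

Suppose that $\rho_0,\dots,\rho_{k-1}$ have been chosen, where $k\ge0$. There are finitely many pairs $(F,G)$ with $\max(F\cup G\cup\{0\})=k$. For each such pair, $R(v_F,v_G)$ has one of the forms
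$$R(\rho_kf,g),\qquad R(f,\rho_kg),\qquad R(\rho_kf,\rho_kg),$$
where $f,g\in\mathcal W$ are already determined. For $k=0$, the only term is $R(\rho_0,\rho_0)$.

By Lemma 2, the expected sum of the moduli of these terms tends to zero as the level of $\rho_k$ tends to infinity in $\mathcal N$. Choose a level $n_k$ larger than the earlier ones, and a realization $\rho_k$, for which this sum is at most $\varepsilon2^{-k-1}$. The recursion yields
$$\sum_{F,G}|R(v_F,v_G)|\le\varepsilon.\tag{5}$$

**The copy.** On each interval of $\mathcal I_{n_k}$, the function $\rho_k$ has mean zero and the earlier signs are constant. Thus the $\rho_k$, as functions of $s\in[0,1)$, are independent symmetric signs. For each fixed $s$, the functions $\eta_{2j}(s,\cdot)=\pm r_j$ are also independent symmetric signs. Hence
$$\alpha(s)=\sum_{j\ge1}2^{-j}\,\frac{1-\rho_{2j-1}(s)}2,\qquad \beta(s,t)=\sum_{j\ge1}2^{-j}\,\frac{1-\eta_{2j}(s,t)}2$$
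satisfy the hypotheses of Lemma 1 with $E=\Omega$. The map $\Phi=(\alpha,\beta)$ satisfies $\xi_k\circ\Phi=\eta_k$ almost everywhere.

Let $(J_0,Q_0)$ be the copy given by Lemma 1, and put
$$Jf=\rho_0\,J_0f=\rho_0\cdot(f\circ\Phi),\qquad Qu=Q_0(\rho_0u).$$
Then $(J,Q)$ is a copy and $Jw_F=v_F$, so $J\mathcal W\subset\mathcal W$. By (2), $\langle Qu,g\rangle=\langle u,Jg\rangle$ for $u\in X$ and $g\in\mathcal W$.

**Removing the error.** Since $\|w_F\|=\|w_F\|_*=1$, inequality (5) shows that
$$Zf=\sum_{F,G}R(v_F,v_G)\,\langle f,w_F\rangle\,w_G$$
defines an operator on $X$ with $\|Z\|\le\varepsilon$. Put $S=QTJ-Z$. Then
$$\langle Sw_F,w_G\rangle=\langle Tv_F,v_G\rangle-R(v_F,v_G)=D(v_F,v_G).$$
By bilinearity, $\langle Sf,g\rangle=D(Jf,Jg)$ for all $f,g\in\mathcal W$.

Let $\varphi$ be an outer step function. Then $\varphi\circ\alpha$ agrees almost everywhere with an outer step function $\psi$, because it is a function of finitely many $\rho_{2j-1}$. Moreover $J(\varphi f)=\psi Jf$. By (3), for $f,g\in\mathcal W$,
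$$\langle S(\varphi f),g\rangle=D(\psi Jf,Jg)=D(Jf,\psi Jg)=\langle Sf,\varphi g\rangle=\langle\varphi Sf,g\rangle .$$
Step functions separate the points of $L_1(\Omega)$, so $S(\varphi f)=\varphi Sf$ for $f\in\mathcal W$. By density this holds for all $f\in X$, and $S$ is fibrewise. ∎

## 4. Reduction to a scalar

We first treat scalar $L_1$. Below, $1_E$ also denotes multiplication by the indicator of $E$.

**Lemma 4.** *Let $S$ be an operator on $L_1(\Omega)$ and let $\varepsilon>0$. There are a Borel set $E$ of positive measure and a scalar $c$ such that*
$$\|1_E(S-c\,\mathrm{Id})1_E\|_{L_1\to L_1}\le\varepsilon .$$

*Proof.* Let $S^*$ be the adjoint on $L_\infty(\Omega)$. Fix Borel representatives of the functions $S^*w_F$ and extend linearly. Then $g\mapsto S^*g(x)$ is a linear functional on $\mathcal W$ for every $x\in\Omega$. For $x$ outside a single null set,
$$|S^*g(x)|\le\|S\|\|g\|_\infty\qquad\text{for all }g\in\mathcal W.\tag{6}$$
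Indeed, this holds off a null set for the countably many $g$ with rational (or Gaussian rational) values. It extends to all $g$ by continuity on finite-dimensional spaces.

Let $C_k(x)$ be the dyadic square of side $2^{-k}$ that contains $x$. Put $H_k(x)=C_k(x)\setminus C_{k+1}(x)$ and
$$d_k(x)=\sup\{|S^*g(x)| : g\in\mathcal W,\ |g|\le1_{H_k(x)}\}.$$
The function $d_k$ is Borel: the set $H_k(x)$ depends only on $C_{k+1}(x)$, and the supremum may be restricted to rational-valued $g$.

For fixed $x$, the sets $H_k(x)$ are disjoint. Applying (6) to finite sums of nearly extremal functions, multiplied by suitable unimodular scalars, gives
$$\sum_{k\ge0}d_k(x)\le\|S\|\qquad\text{for almost every }x.$$
So for some $n$ we have $\sum_{k\ge n}d_k\le\varepsilon/3$ on a Borel set $E$ of positive measure. Passing to a subset of positive measure, we may assume that $E$ lies in one dyadic square $C$ of side $2^{-n}$. Shrinking once more, we may assume that $|S^*1_C-c|\le\varepsilon/3$ on $E$ for some scalar $c$.

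Let $x\in E$, and let $g\in\mathcal W$ satisfy $|g|\le1_C$. The function $g-g(x)1_C$ is bounded by $2$. It vanishes outside $C=C_n(x)$, and it vanishes on $C_m(x)$ for large $m$. It is thus a finite sum of its restrictions to the sets $H_k(x)$ with $k\ge n$. Consequently
$$|S^*g(x)-cg(x)|\le2\sum_{k\ge n}d_k(x)+|g(x)|\,|S^*1_C(x)-c|\le\varepsilon .$$
If $f\in L_1(\Omega)$ vanishes outside $E$, it follows that
$$|\langle Sf-cf,g\rangle|=|\langle f,S^*g-cg\rangle|\le\varepsilon\|f\|_1 .$$
Taking the supremum over $g$ gives $\int_C|Sf-cf|\le\varepsilon\|f\|_1$. Since $E\subset C$, the lemma follows. ∎

**Proposition 5.** *Let $S$ be a fibrewise operator on $X$ and let $\varepsilon>0$. There are a copy $(J,Q)$ and a scalar $c$ with $\|QSJ-c\,\mathrm{Id}\|\le\varepsilon$.*

*Proof.* We first show that a fibrewise operator $V$ has the same norm on $X$ as it has for the norm of $L_1(\Omega)=L_1(L_1)$. Let $q\in\{1,p\}$, and suppose that $\|Vf\|_{L_q(L_1)}\le a\|f\|_{L_q(L_1)}$ for all $f\in X$. Applying this to $1_I(s)f$ gives
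$$\int_I\|Vf(s,\cdot)\|_1^q\,ds\le a^q\int_I\|f(s,\cdot)\|_1^q\,ds$$
for every dyadic interval $I$. By Lebesgue differentiation,
$$\|Vf(s,\cdot)\|_1\le a\|f(s,\cdot)\|_1\qquad\text{for almost every }s.$$
Integrating gives the bound $a$ for the other exponent as well.

In particular, $S$ extends to a bounded operator on $L_1(\Omega)$. Take $E$ and $c$ from Lemma 4. The operator $V=1_E(S-c\,\mathrm{Id})1_E$ on $X$ is again fibrewise, so $\|V\|_{X\to X}\le\varepsilon$.

Now apply Lemma 1 to $E$, with
$$\alpha(s)=\frac{|A\cap[0,s]|}{|A|},\qquad \beta(s,t)=\frac{|E_s\cap[0,t]|}{|E_s|}.$$
These maps are Borel. They are the continuous distribution functions of the normalized measures on $A$ and $E_s$, so they carry those measures to Lebesgue measure. The resulting copy satisfies $1_EJ=J$ and, by (2), $Q1_E=Q$. Therefore
$$QSJ-c\,\mathrm{Id}=Q(S-c\,\mathrm{Id})J=QVJ,$$
which has norm at most $\varepsilon$. ∎

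## 5. Proofs of the theorems

**Proof of Theorem A.** Proposition 3 gives a copy $(J_1,Q_1)$ and a fibrewise operator $S$ with $\|Q_1TJ_1-S\|\le\varepsilon/2$. Proposition 5 gives a copy $(J_2,Q_2)$ and a scalar $c$ with $\|Q_2SJ_2-c\,\mathrm{Id}\|\le\varepsilon/2$. Take $J=J_1J_2$ and $Q=Q_2Q_1$. ∎

**Proof of Theorem B.** Given $K>2$ and an operator $T$, apply Theorem A with $\varepsilon=\frac12-\frac1K$. Since $QJ=\mathrm{Id}$, we also have
$$\|Q(\mathrm{Id}-T)J-(1-c)\,\mathrm{Id}\|\le\varepsilon .$$
One of $|c|$ and $|1-c|$ is at least $\frac12$. For the corresponding $T'\in\{T,\mathrm{Id}-T\}$, the Neumann series shows that $QT'J$ is invertible, with
$$\|(QT'J)^{-1}\|\le\big(\tfrac12-\varepsilon\big)^{-1}=K .$$
Then $U=(QT'J)^{-1}Q$ and $V=J$ satisfy $UT'V=\mathrm{Id}$ and $\|U\|\|V\|\le K$. This proves the UPFP.

Now let $P$ be a projection on $X$. After replacing $P$ by $\mathrm{Id}-P$ if necessary, we have $UPV=\mathrm{Id}$ for some $U,V$. Then $PV$ embeds $X$ isomorphically into $PX$, and $PVU|_{PX}$ is a projection onto its image. So each of $X$ and $PX$ is isomorphic to a complemented subspace of the other.

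Pełczyński's decomposition method [10] states that two such spaces are isomorphic if one of them is isomorphic to its own countable $\ell_p$-sum. Splitting the $s$-interval into countably many intervals shows that $X\cong\ell_p(X)$. Hence $PX\cong X$, and $X$ is primary. ∎
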